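\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
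\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\w}{\widetilde{w}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}

\title{The range of Borel's dominance theorem for perfect algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an arbitrary non-trivial word induces a dominant map on every firm perfect algebraic group in characteristic zero, provided the unipotent radical avoids a finite list of irreducible modules depending only on the word. The list is empty for all words outside the second derived subgroup and for many others. In general, its emptiness is decided by a finite test on $\SL_2$. This strengthens a theorem of Gordeev, Kunyavski\u\i\ and Plotkin. We also answer their question on arbitrary perfect groups: a word is dominant on all of them if and only if it lies outside the commutator subgroup.
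\end{abstract}

\maketitle

\section*{Introduction}

Let $w$ be an element of the free group $F_n$ and let $G$ be a connected linear algebraic group. Evaluation of $w$ gives a morphism $\w\colon G^n\to G$, the word map. We say that $w$ is {\it dominant on} $G$ if the image of this morphism is Zariski dense. By a theorem of Borel \cite{Bo}, every $w\ne 1$ is dominant on every semisimple group. Since a word from $[F_n,F_n]$ takes its values in $[G,G]$, the largest class of groups to which this theorem could extend is that of perfect groups.

This extension was studied by Gordeev, Kunyavski\u\i\ and Plotkin \cite{GKP1}. They call a perfect group {\it firm} if a Levi subgroup has no non-zero fixed vectors in the Lie algebra of the unipotent radical, and {\it strictly firm} if the same is true of a maximal torus. In characteristic zero they proved dominance for all non-trivial words on strictly firm groups. On firm groups they proved it for products of two words in disjoint variables, for words outside $[F_n,F_n]$, and for the commutator. They asked whether dominance can fail on a perfect group at all (\cite[Question~2.17]{GKP1}, repeated in \cite{GKP2}). We are not aware of later progress on these problems. We go further in two directions.

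First, we treat {\it arbitrary words on firm groups}. The main result, Theorem \ref{main} in Section \ref{sec:firm}, says that the possible obstructions to the dominance of a given $w\neq 1$ form a {\it finite} set $\E(w)$ of irreducible modules, although we allow Levi subgroups of all types and ranks. This set is empty if $w$ lies outside the second derived subgroup, and also if some two-letter subword occurs in $w$ more often than its inverse. For any $w$, it is empty as soon as $w$ is dominant on finitely many explicit groups $\Sym^{4k}(K^2)\rtimes\SL_2$. The dominance theorems for perfect groups in \cite{GKP1} are special cases. The proof occupies Sections \ref{sec:sl2} and \ref{sec:rank}. The former bounds the highest weight of an obstruction by means of the principal $\SL_2$, and the latter bounds the rank by means of the finite groups $\PSL_2(\FF_p)$.

Second, in Section \ref{sec:nonfirm} we drop firmness and answer the question quoted above. For every $n$ there is a perfect group on which {\it no} word from $[F_n,F_n]$ is dominant. For $n=2$ it has dimension $15$.

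The statement one would most like to have is that $\E(w)$ is empty for all $w\ne1$. We have neither proved nor disproved it. It is reduced here to the non-vanishing of an explicit sum of binary forms, see Question \ref{quest}.

\bigskip

{\it Notation and terminology}

\medskip

The ground field $K$ is algebraically closed of characteristic zero. The objects under consideration are defined over countable subfields, and the properties we study do not change under extensions of algebraically closed fields. So in the proofs we take $K=\C$. A property holds for a {\it general} point if it holds on a dense open set. Countably many such properties can be satisfied simultaneously.

Semisimple and perfect groups are connected. Modules are rational and finite-dimensional. By $H$ we denote a semisimple group, by $T$ its maximal torus, by $\h$ and $\ft$ their Lie algebras, and by $\sigma$ the longest element of the Weyl group. The space of vectors of $V$ fixed by $X$ is $V^X$. If $S$ is reductive, $[S,V]$ is the sum of the non-trivial irreducible $S$-submodules of $V$.

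We write $F_n=\langle x_1,\dots,x_n\rangle$, $F_n'=[F_n,F_n]$, $F_n''=[F_n',F_n']$. A {\it letter} is one of the $x_i^{\pm1}$. The value of $w$ at a tuple $h$ is $w(h)$.

Quoted theorems are labelled by capital letters.

\section{Generalities on word maps on perfect groups}\label{sec:gen}

\subsection{Semisimple groups and firm groups}
We shall constantly use Borel's theorem \cite{Bo}.

\medskip

\noindent{\bf Theorem A.} {\it Every $1\ne w\in F_n$ is dominant on every semisimple group.}

\medskip

A perfect group has a Levi decomposition $G=U\rtimes H$, where $U$ is the unipotent radical and $H$ is semisimple. Let $U=U_1\supset U_2\supset\cdots$ be the lower central series and put $V_i=U_i/U_{i+1}$. Then $\Lie U\cong\bigoplus V_i$ as an $H$-module. We call the irreducible summands of this module the {\it constituents} of $G$. Thus $G$ is firm if no constituent is trivial, and strictly firm if $V^T=0$ for every constituent $V$. For instance, a perfect group with abelian unipotent radical is firm. Here are the results of \cite[Theorems 2.6, 2.13, 2.15, Corollary~2.9]{GKP1}.

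\medskip

\noindent{\bf Theorem B.} {\it Let $G$ be a firm perfect group and let $1\ne w\in F_n$. Then $(\Imm\w)^4=G$. The word $w$ is dominant on $G$ in each of the following cases: $G$ is strictly firm; $w$ is a product of two non-trivial words in disjoint variables; $w\notin F_n'$; $w=[x_1,x_2]$.}

\subsection{The differential of a word map}
Let $w=y_1\cdots y_\ell\ne1$ be a reduced word. Put $J_i=\{j\mid y_j=x_i^{\pm1}\}$, and for $j\in J_i$ put
$$
(\e_j,u_j)=\begin{cases}(1,\ y_1\cdots y_{j-1})&\text{if } y_j=x_i,\\ (-1,\ y_1\cdots y_j)&\text{if } y_j=x_i^{-1},\end{cases}
\qquad w^{(j)}=u_j^{-1}wu_j .
$$
The sum $\sum_{j\in J_i}\e_ju_j\in\Z[F_n]$ is the Fox derivative $\partial w/\partial x_i$ \cite{Fo}. Given a group $S$, an $S$-module $V$ and $h\in S^n$, define
$$
D_h\colon V^n\to V,\qquad D_h(v_1,\dots,v_n)=\sum_{i=1}^n\sum_{j\in J_i}\e_j\,u_j(h)\,v_i .
$$
Moving the vectors to the left, we get in $V\rtimes S$
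\begin{equation}\label{eq:affine}
w(v_1h_1,\dots,v_nh_n)=D_h(v_1,\dots,v_n)\cdot w(h).
\end{equation}
In the same way, if $S\le G$ and $Y_1,\dots,Y_n\in\Lie G$, then
\begin{equation}\label{eq:diff}
w\big(\exp(sY_1)h_1,\dots,\exp(sY_n)h_n\big)=\exp\big(sD_h(Y_1,\dots,Y_n)+O(s^2)\big)\,w(h).
\end{equation}
So for $V=\Lie G$ the map $D_h$ is the differential of $\w$ at $h$. Put
$$
N_h(V)=\Big\{\lambda\in V\ \Big|\ \sum_{j\in J_i}\e_j\,u_j(h)^{-1}\lambda=0\ \text{ for } i=1,\dots,n\Big\}.
$$
Then $N_h(V^*)$ is the annihilator of $D_h(V^n)$. The construction commutes with direct sums, and $N_h(V)=0$ is an open condition on $h$. The telescoping identity $\sum_i\sum_{j\in J_i}\e_j(x_i^{-1}-1)u_j^{-1}=w^{-1}-1$ shows that
\begin{equation}\label{eq:fixed}
N_h(V)\subset V^{w(h)} .
\end{equation}

\begin{definition}
A non-trivial irreducible module $V$ of a semisimple group $H$ is {\em exceptional} (for $w$) if $N_h(V)\ne0$ for all $h\in H^n$. This depends only on the image of $H$ in $\GL(V)$. We denote by $\E(w)$ the set of isomorphism classes of pairs $(H,V)$ with $V$ faithful and exceptional.
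\end{definition}

The module $V^*$ is the twist of $V$ by an automorphism of $H$. Hence $V$ is exceptional if and only if $V^*$ is, that is, if and only if $D_h\colon V^n\to V$ is never surjective.

\begin{prop}\label{crit}
Let $1\ne w\in F_n$.
\begin{itemize}
\item[(i)] If a firm perfect group $G$ has no exceptional constituents, then $w$ is dominant on $G$.
\item[(ii)] If $V$ is an exceptional $H$-module and $k>n\dim H$, then $w$ is not dominant on the firm perfect group $V^{k}\rtimes H$.
\item[(iii)] The set $\E(w)$ does not change if $w$ is replaced by a non-zero power of $w$ or by its image under $\Aut(F_n)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) As an $H$-module, $\Lie G$ is the direct sum of $\h$ and the constituents. For general $h\in H^n$ the map $D_h$ is surjective on $\h$, by Theorem A and generic smoothness, and it is surjective on each constituent by hypothesis. So the differential of $\w\colon G^n\to G$ at $h$ is surjective.

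(ii) By \eqref{eq:affine}, the image of $\w$ has dimension at most $n\dim H+k(\dim V-1)$, which is less than $k\dim V$.

(iii) By (i) and (ii), $V$ is exceptional if and only if $w$ fails to be dominant on $V^k\rtimes H$ for some $k$. Automorphisms of $F_n$ do not change the image of a word map. Power maps are dominant in characteristic zero, so $w$ is dominant if and only if a given non-zero power of $w$ is.
\end{proof}

\subsection{Passing from a subgroup to the group}
Let $S$ be a reductive group, possibly finite. We call a tuple $h\in S^n$ {\it good} if $w(h)$ is semisimple and $N_h(\pi)=0$ for every non-trivial irreducible $S$-module $\pi$. We call a semisimple group {\it good} if it has no exceptional modules. A good semisimple group has a good tuple $h$, since only countably many dense open conditions are involved. After conjugation we may assume that $w(h)$ lies in a prescribed maximal torus.

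\begin{lemma}\label{deform}
Let $S$ be a closed reductive subgroup of $H$ and let $h\in S^n$ be good. Put $t=w(h)$ and take $X\in[S,\h]^t$. Then every exceptional $H$-module $V$ contains a vector $\lambda\ne0$ which is fixed by $S$ and annihilated by $X$.
\end{lemma}

\begin{proof}
Since $h$ is good, $D_h$ is surjective on $[S,\h]$. Choose $Y_1,\dots,Y_n$ with $D_h(Y_1,\dots,Y_n)=X$ and put $h(s)=(\exp(sY_i)h_i)_i$. The linear system defining $N_{h(s)}(V)$ has coefficients holomorphic in $s$ and has a non-zero solution for each $s$. So it has a non-zero solution in meromorphic germs at $s=0$. Multiplying by a power of $s$, we obtain
$$
\lambda(s)=\lambda+s\lambda_1+\cdots\in N_{h(s)}(V),\qquad\lambda\ne0 .
$$
We have $\lambda\in N_h(V)\subset V^S$ because $h$ is good. By \eqref{eq:fixed} and \eqref{eq:diff},
$$
(1+sX+O(s^2))\,t\,\lambda(s)=\lambda(s),
$$
whence $X\lambda=(1-t)\lambda_1$. The left-hand side lies in $V^t$, as $t$ fixes both $X$ and $\lambda$. Since $t$ is semisimple, $V^t\cap(1-t)V=0$. Therefore $X\lambda=0$.
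\end{proof}

\begin{cor}\label{ascend}
Let $S$, $h$, $t$ be as in Lemma \ref{deform}. Suppose that $[S,\h]$ generates the Lie algebra $\h$, and that every non-trivial irreducible $S$-module $\pi$ occurs in $\h$ with multiplicity at most $\dim\pi^t$. Then $H$ is good. The first assumption is automatic if $H$ is simple and $S$ is not central.
\end{cor}

\begin{proof}
In each isotypic component $\pi^k$ of $[S,\h]$ take a vector whose $k$ coordinates are linearly independent elements of $\pi^t$. By the density theorem, the sum $X$ of these vectors generates the $S$-module $[S,\h]$. A vector fixed by $S$ and annihilated by $X$ is therefore annihilated by $[S,\h]$, hence by $\h$. By Lemma \ref{deform} there are no exceptional modules.

For the last assertion, note that $\h=\h^S\oplus[S,\h]$ and that $\h^S$ normalizes $[S,\h]$. So $[S,\h]$ generates an ideal.
\end{proof}

The first application uses the Magnus embedding \cite{Ma} in the following form. It was applied to word maps in \cite{ET} and \cite{BZ}.

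\medskip

\noindent{\bf Theorem C.} {\it The images of all $\partial w/\partial x_i$ in $\Z[F_n/F_n']$ vanish if and only if $w\in F_n''$.}

\begin{cor}\label{metab}
If $w\notin F_n''$, then $\E(w)=\emptyset$.
\end{cor}

\begin{proof}
If $w\notin F_n'$, some exponent sum $\sum_{j\in J_i}\e_j$ is non-zero, so $N_h(V)=0$ for $h=(1,\dots,1)$.

Let $w\in F_n'\setminus F_n''$. For a non-trivial character $\chi$ of $T$ and $h\in T^n$, the space $N_h(\chi)$ is zero unless all abelianized Fox derivatives vanish at $(\chi(h_1)^{-1},\dots,\chi(h_n)^{-1})$. By Theorem C, this space is zero for general $h$. So $T$ has a good tuple. Corollary \ref{ascend} applies with $S=T$ and $t=1$, because the root spaces are one-dimensional and generate $\h$.
\end{proof}

\section{Word maps on firm perfect groups}\label{sec:firm}

\subsection{Dominance}
For $m\ge0$ let $R_m=\Sym^{2m}(K^2)$ be the irreducible $\SL_2$-module of dimension $2m+1$.

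\begin{definition}
Let $w=y_1\cdots y_\ell$ be cyclically reduced. For letters $a,b$ let $\nu(ab)$ be the number of $j\in\Z/\ell\Z$ with $y_j=a$ and $y_{j+1}=b$. We call $w$ {\em balanced} if $\nu(ab)=\nu(b^{-1}a^{-1})$ for all $a,b$. An arbitrary word is balanced if its cyclic reduction is.
\end{definition}

\begin{theorem}\label{main}
Let $1\ne w\in F_n$ be a word of length $\ell$. Then $w$ is dominant on every firm perfect group which has no constituent from $\E(w)$, and the following statements hold.
\begin{itemize}
\item[(i)] The set $\E(w)$ is finite.
\item[(ii)] If $(H,V)\in\E(w)$, then $V$ is not the adjoint module, and $\sigma$ fixes a non-zero vector of $V^T$.
\item[(iii)] The set $\E(w)$ is empty unless $w\in F_n''$ and all words in the $\Aut(F_n)$-orbit of $w$ are balanced.
\item[(iv)] The word $w$ is dominant on all firm perfect groups if and only if it is dominant on the groups $R_m\rtimes\SL_2$ with $m$ even, $2\le m<\ell^2/2$.
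\end{itemize}
\end{theorem}

The proof is completed in Section \ref{sec:end}. Parts (i) and (ii) give, respectively, the following two corollaries.

\begin{cor}
For every $w\ne1$ there is $c(w)$ such that $w$ is dominant on all firm perfect groups whose constituents have dimension greater than $c(w)$. In particular, $w$ is dominant on a firm perfect group whenever all simple factors of its Levi subgroup have sufficiently large rank.
\end{cor}

\begin{cor}\label{allwords}
Let $G$ be a perfect group such that every constituent $V$ is either the adjoint module of a simple factor of $H$ or satisfies $(V^T)^\sigma=0$. Then every non-trivial word is dominant on $G$.
\end{cor}

\begin{example}
Corollary \ref{allwords} covers the strictly firm groups. It also covers $R_m\rtimes\SL_2$ for odd $m$, $K^{4k+3}\rtimes\SO_{4k+3}$ and $\Sym^3(K^3)\rtimes\SL_3$, none of which is strictly firm. The irreducible modules of simple groups for which $\sigma$ acts on $V^T$ as $-1$ are listed in \cite{LS}.
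\end{example}

\begin{example}
Let $w_1,w_2$ be non-trivial words in disjoint variables. We claim that $w_1w_2$ and $[w_1,w_2]$ are dominant on all firm perfect groups. After an automorphism of $F_n$ we may assume that $w_1$ and $w_2$ are cyclically reduced. Let $a$ be the last letter of $w_1$ and $b$ the first letter of $w_2$. In both $w_1w_2$ and $w_1w_2w_1^{-1}w_2^{-1}$ the subword $ab$ occurs. The subword $b^{-1}a^{-1}$ does not occur, even cyclically, because $w_2$ does not end with $b^{-1}$ and $w_1$ does not begin with $a^{-1}$. So Theorem \ref{main}(iii) applies.

Thus Theorem \ref{main} contains all the dominance statements of Theorem B. It also applies to the words defining the terms of the derived series, and to the Engel words, which lie outside $F_2''$.
\end{example}

\subsection{Products of word values}
If $w$ is dominant on $G$, then $(\Imm\w)^2=G$. Even without dominance, the exponent $4$ in Theorem B can be lowered. We use the successive approximation of \cite[Lemma~2.7]{GKP1}.

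\begin{prop}
Let $G$ be a firm perfect group and let $w_1,w_2,w_3$ be non-trivial words. Then $G=\Imm\w_1\cdot\Imm\w_2\cdot\Imm\w_3$.
\end{prop}

\begin{proof}
Let $g\in G$ and let $s$ be its projection to $H$. Take a general pair $(t_1,t_2)\in H^2$ and put $t_3=(t_1t_2)^{-1}s$. By Theorem A, $t_k\in\Imm\w_k$ for $k=1,2,3$. Moreover, $t_1$ and $t_2$ have no common non-zero fixed vector in any $V_i^*$. Indeed, this is an open condition, and by firmness it holds for a pair generating a dense subgroup of $H$. Passing to annihilators, we get
\begin{equation}\label{eq:span}
(1-t_1)V_i+t_1(1-t_2)V_i=V_i .
\end{equation}

Suppose that $g_1,g_2$ are $U$-conjugates of $t_1,t_2$ with $g_1g_2t_3\in U_ig$. For $i=1$ one can take $g_k=t_k$. Conjugating $g_k$ by $v_k\in U_i$ multiplies $g_1g_2t_3$ on the left by an element of $U_i$ whose class in $V_i$ is $(1-t_1)v_1+t_1(1-t_2)v_2$. By \eqref{eq:span} we can move the product into $U_{i+1}g$. After finitely many steps $g_1g_2t_3=g$, and $g_k\in\Imm\w_k$ since word images are invariant under conjugation.
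\end{proof}

\section{Reduction to $\SL_2$}\label{sec:sl2}

In Sections \ref{sec:sl2} and \ref{sec:rank} we assume that $w$ is cyclically reduced and is not a proper power. This is permitted by Proposition \ref{crit}(iii). Then the $w^{(j)}$ are cyclic shifts of $w$.

For fixed $i$, the prefixes $u_j$ with $j\in J_i$ have distinct lengths modulo $\ell$, because $w$ is cyclically reduced. So the corresponding $w^{(j)}$ are distinct. Two commuting non-powers in a free group are equal or mutually inverse, and $w$ is not conjugate to $w^{-1}$. Hence
\begin{equation}\label{eq:noncomm}
[w^{(j)},w^{(k)}]\ne1\qquad\text{for distinct } j,k\in J_i .
\end{equation}

\subsection{Binary forms}
Let $M(w)$ be the set of $m\ge1$ such that $R_m$ is exceptional.

Let $\langle\ ,\ \rangle$ be the determinant form on $K^2$. Identify $K^2\otimes K^2$ with the $2\times2$ matrices by $(a\otimes b)v=\langle b,v\rangle a$. Then
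$$
(a\otimes b)(c\otimes d)=\langle b,c\rangle\,a\otimes d ,
$$
and the adjugate of $a\otimes b$ is $-b\otimes a$. Let $q$ be the $\SL_2$-equivariant linear map from matrices to $\Sym^2(K^2)$ with $q(a\otimes b)=ab$. If $t\in\SL_2$ is semisimple and non-central, then $q(t)$ is a product of two independent eigenvectors of $t$. For general $t$ the space $R_m^t$ is the line spanned by $q(t)^m$. By Theorem A and \eqref{eq:fixed}, it follows that $m\in M(w)$ if and only if
\begin{equation}\label{eq:Z}
\sum_{j\in J_i}\e_j\,q\big(w^{(j)}(h)\big)^m=0\qquad\text{for all } h\in\SL_2^n\text{ and all } i .
\end{equation}

\begin{prop}\label{rankone}
Let $m\ge1$. Then $m\in M(w)$ if and only if $w$ is not dominant on $R_m\rtimes\SL_2$. If $m\in M(w)$, then
\begin{itemize}
\item[(a)] $m$ is even and $w$ is balanced;
\item[(b)] $2m\le(r-2)(r+1)$ whenever $r=|J_i|>0$.
\end{itemize}
\end{prop}

\begin{proof}
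If $m\notin M(w)$, dominance follows from Proposition \ref{crit}(i). Let $m\in M(w)$. For general $h$ the space $N_h(R_m^*)$ is the whole line fixed by $t=w(h)$. So $D_h(R_m^n)=(1-t)R_m$. By \eqref{eq:affine}, general values of $w$ lie in the set $\{vt\mid v\in(1-t)R_m\}$, which is not dense.

\smallskip

(a) Evaluate the cyclic shifts of $w$ on arbitrary matrices, substituting adjugates for inverses. The left-hand side of \eqref{eq:Z} becomes a polynomial which is homogeneous in each matrix. It therefore vanishes on all $n$-tuples of matrices.

Take an independent variable $a_y\in K^2$ for each of the $2n$ letters $y$, and substitute $x_i\mapsto a_{x_i}\otimes a_{x_i^{-1}}$. Each letter $y$ goes to $\pm a_y\otimes a_{y^{-1}}$. The cyclic shift beginning with $y_k$ goes to
$$
C\cdot\frac{a_{y_k}\otimes a_{y_{k-1}^{-1}}}{\langle a_{y_{k-1}^{-1}},a_{y_k}\rangle},
\qquad C=\pm\prod_{j\in\Z/\ell\Z}\langle a_{y_j^{-1}},a_{y_{j+1}}\rangle .
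$$
Here $C$ does not depend on $k$, and $C\not\equiv0$ because $w$ is cyclically reduced.

Write $x=x_i$. If $y_j=x$, then $w^{(j)}$ begins with $y_j$, and with $c=y_{j-1}^{-1}$ its contribution to \eqref{eq:Z} is $C^m(a_xa_c/\langle a_c,a_x\rangle)^m$. If $y_j=x^{-1}$, then $w^{(j)}$ begins with $c=y_{j+1}$, and its contribution is $-C^m(a_xa_c/\langle a_x,a_c\rangle)^m$. Thus \eqref{eq:Z} yields
$$
\sum_{c\ne x}\big(\nu(c^{-1}x)-(-1)^m\nu(x^{-1}c)\big)\left(\frac{a_xa_c}{\langle a_c,a_x\rangle}\right)^m=0 .
$$
The fraction indexed by $c$ is a non-constant function of $a_c$, and the other fractions do not involve $a_c$. Hence $\nu(c^{-1}x)=(-1)^m\nu(x^{-1}c)$ for all $c\ne x$.

If $m$ were odd, all these numbers would be zero and no variable would occur in $w$. So $m$ is even, and $\nu(ab)=\nu(b^{-1}a^{-1})$ whenever $b$ is one of the $x_i$. The automorphism inverting all $x_i$ preserves $M(w)$, so the same equality holds when $b$ is one of the $x_i^{-1}$.

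\smallskip

(b) We use the Wronskian argument familiar from Waring's problem for polynomials, cf.\ \cite{NS}. By \eqref{eq:noncomm} and Theorem A, for general $h$ we have $\tr[w^{(j)},w^{(k)}](h)\ne2$ for distinct $j,k\in J_i$. So the matrices $w^{(j)}(h)$, $j\in J_i$, pairwise have no common eigenvector. After a suitable dehomogenization, the forms $q(w^{(j)}(h))$ become pairwise coprime quadratic polynomials $q_j$ in one variable.

By \eqref{eq:Z} the $q_j^m$ are linearly dependent. Take a minimal dependent subfamily and let $s$ be its size, so that $3\le s\le r$. Any $s-1$ of its members form a basis of its span. Their Wronskian is non-zero, is independent of the chosen members up to a scalar, and has degree at most $(s-1)(2m-s+2)$. If $m\ge s-2$, it is divisible by $q_j^{m-s+2}$ for each of the $s$ members. Therefore
$$
2s(m-s+2)\le(s-1)(2m-s+2),
$$
that is, $2m\le(s-2)(s+1)$. If $m<s-2$, the last inequality is obvious.
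\end{proof}

\begin{remark}
The sum in \eqref{eq:Z} measures the Margulis invariant of $w$ in the affine group $R_m\rtimes\SL_2$. The role of the parity of $m$, and more generally of the action of $\sigma$ on $V^T$, is well known in the theory of proper affine actions \cite{AMS}, \cite{Sm}. For odd $m$ the non-vanishing of this sum can also be deduced from that theory.
\end{remark}

\subsection{The principal homomorphism}
We need the following results of Kostant \cite{Ko1}, \cite{Ko2}.

\medskip

\noindent{\bf Theorem D.} {\it Let $H$ be a semisimple group of adjoint type. There is a homomorphism $\varphi\colon\SL_2\to H$ whose standard triple $(e,\eta,f)$ satisfies $\eta\in\ft$ and $\alpha(\eta)=2$ for all simple roots $\alpha$. The centralizer of $e$ in $H$ is connected of dimension $\rank H$. The nilpotent cone $\mathcal N\subset\h$ is normal, and the complement of the orbit of $e$ has codimension $2$ in $\mathcal N$.}

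\medskip

Restriction to a principal $\SL_2$ has been used for word maps in \cite{HLS} and for free subgroups in \cite{BGL}. The third step of the next proof is the Kostant--Brylinski description of generalized exponents \cite{Ko2}, \cite{Br}. We include the part that we need.

\begin{prop}\label{principal}
Let $(H,V)\in\E(w)$. Then $H$ is of adjoint type, $(V^T)^\sigma\ne0$, and $V$ occurs in $\Sym^\mu(\h)$ for some $\mu\in M(w)$.
\end{prop}

\begin{proof}
{\it Step 1.} Let $\Omega\subset H^n$ be the open set where $w(h)$ is regular semisimple. For $h\in\Omega$ let $\ft_h=\h^{w(h)}$. These Cartan subalgebras form a vector bundle on $\Omega$. For general $h$, Theorem A shows that no non-zero weight of $V$ takes the value $1$ at $w(h)$, so $\ft_h$ annihilates $V^{w(h)}\supset N_h(V)\ne0$. In particular $V^T\ne0$. Hence the centre of $H$ acts trivially on $V$, and $H$ is adjoint.

The set
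$$
\{(h,[\lambda])\in\Omega\times\PP(V)\mid\lambda\in N_h(V),\ \ft_h\lambda=0\}
$$
is closed. Its projection to $\Omega$ is closed and dense, and so equals $\Omega$.

\smallskip

{\it Step 2.} Choose $g\in\SL_2^n$ such that $N_g(R_m)=0$ for all $m\ge1$ outside $M(w)$, and $w(g)=\diag(z,z^{-1})$ with $z$ not a root of unity. Put $h=\varphi(g)$. Then $h\in\Omega$ and $\ft_h=\ft$. By Step 1 there is a non-zero $\lambda\in V^T\cap N_h(V)$.

Since $H$ is adjoint, $\varphi(-1)=1$, and $V$ is a direct sum of copies of the modules $R_m$. Write $\lambda=\sum\lambda_m$ according to the isotypic decomposition. Each $\lambda_m$ has $\eta$-weight zero. By the choice of $g$, it vanishes unless $m\in M(w)\cup\{0\}$.

The element $\varphi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ takes $\eta$ to $-\eta$, so it normalizes $T$ and represents $\sigma$. It multiplies $\lambda_m$ by $(-1)^m$. By Proposition \ref{rankone}(a) we get $\sigma\lambda=\lambda$.

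\smallskip

{\it Step 3.} Let $\mu$ be the largest $m$ with $\lambda_m\ne0$. Then $v=e^\mu\lambda$ is a non-zero vector of $\eta$-weight $2\mu$, and $e^{\mu+1}\lambda=0$. The vector $\tau^{-\mu}\exp(\tau e)\lambda$ is annihilated by $\Ad(\exp\tau e)\ft$ and tends to $v/\mu!$ as $\tau\to\infty$.

In the Grassmannian, $\Ad(\exp\tau e)\ft$ tends to an abelian subalgebra of dimension $\rank H$. This subalgebra contains $e=\lim(2\tau e-\eta)/2\tau$, so it is the centralizer of $e$ in $\h$. Thus $v$ is fixed by the centralizer of $e$ in $H$.

Consequently, $\Ad(y)e\mapsto yv$ $(y\in H)$ is a well-defined equivariant morphism from the orbit of $e$ to $V$. It is homogeneous of degree $\mu$, because $e$ and $v$ have $\eta$-weights $2$ and $2\mu$. By Theorem D it extends to $\mathcal N$. So $V^*$ occurs in the degree $\mu$ part of $K[\mathcal N]$, which is a quotient of $\Sym^\mu(\h^*)$. Hence $V$ occurs in $\Sym^\mu(\h)$. As $V$ is non-trivial, $\mu\ne0$, and so $\mu\in M(w)$.
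\end{proof}

\section{Groups of large rank}\label{sec:rank}

Propositions \ref{rankone} and \ref{principal} leave finitely many exceptional modules for each $H$. To bound $H$ itself, we find good tuples in finite groups and apply Lemma \ref{deform}.

\subsection{The groups $\PSL_2(\FF_p)$}
For a subgroup $A$ of a finite group, let $P_A=|A|^{-1}\sum_{a\in A}a$. In a unitary representation this is the orthogonal projection onto the $A$-fixed vectors. The following estimate uses the multiplicity argument of Sarnak--Xue \cite{SX} and Gowers \cite{Go}.

\begin{lemma}\label{angle}
Let $p\ge5$ be prime and let $S=\PSL_2(\FF_p)$. Let $A,B\le S$ be cyclic subgroups of the same order, generated by semisimple elements with no common fixed point in $\PP^1(\overline{\FF}_p)$. Then in every non-trivial irreducible unitary representation of $S$,
$$
\|P_AP_B\|^4\le4p(p+1)/|A|^3 .
$$
\end{lemma}

\begin{proof}
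We first show that $aba'b'=1$ has at most $4|A|$ solutions with $a,a'\in A$ and $b,b'\in B$. Over $\overline{\FF}_p$ we may assume that $A$ is diagonal and that the elements of $B$ have the form
$$
b=\pm Q\diag(z,z^{-1})Q^{-1},\qquad Q=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\in\SL_2,\quad\alpha\beta\gamma\delta\ne0 .
$$
The product of the off-diagonal entries of $b$ is $-\alpha\beta\gamma\delta(z-z^{-1})^2$. It does not change when $b$ is multiplied on either side by an element of $A$. So $aba'=b'^{-1}$ implies $b'=b^{\pm1}$.

There are at most two elements $b$ with $b^2=1$. For each of them $b'=b$ and $a$ determines $a'$, which gives at most $2|A|$ solutions in all. Any other $b$ has non-zero off-diagonal entries and non-zero trace, hence a non-zero diagonal entry. Comparing these entries, we see that $aba'=b$ forces $a=a'=1$ in $S$. So each pair $(b,b')$ gives at most one solution, and there are at most $2|B|$ further solutions.

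It follows that the trace of $(P_AP_B)^2$ in the regular representation is at most $4|S|/|A|^3$. In every unitary representation,
$$
\tr(P_AP_B)^2=\tr(P_AP_BP_A)^2\ge\|P_AP_B\|^4 .
$$
A non-trivial irreducible representation occurs in the regular one with multiplicity equal to its dimension, which is at least $(p-1)/2$. Since $|S|=p(p^2-1)/2$, the estimate follows.
\end{proof}

\begin{prop}\label{finite}
For all sufficiently large primes $p$, the group $\PSL_2(\FF_p)$ has a good tuple.
\end{prop}

\begin{proof}
Fix $i$ with $r=|J_i|>0$. By Theorem A and \eqref{eq:noncomm}, the functions $\tr w$ and $\tr[w^{(j)},w^{(k)}]$, for distinct $j,k\in J_i$, are non-constant on $\SL_2^n$. Each takes two different values on the Zariski dense set $\SL_2(\Z)^n$, and so remains non-constant modulo large $p$. By \cite[Lemma~1]{LW}, each takes any given value at $O(p^{3n-1})$ points of $\SL_2(\FF_p)^n$, with a constant depending only on $w$ and $n$.

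An element of $\SL_2(\FF_p)$ with trace different from $\pm2$ is semisimple, and its eigenvalues lie in a cyclic group of order $p-1$ or $p+1$. If its order in $\PSL_2(\FF_p)$ is at most $p^{3/4}$, these eigenvalues have order at most $2p^{3/4}$. The number of divisors of $p\pm1$ is $O(p^{1/8})$, so only $O(p^{7/8})$ traces arise in this way.

Hence for large $p$ there is $h\in\PSL_2(\FF_p)^n$ such that $w(h)$ has order prime to $p$ and greater than $p^{3/4}$, and no two of the $w^{(j)}(h)$, $j\in J_i$, have a common fixed point in $\PP^1(\overline{\FF}_p)$.

Let $\pi$ be a non-trivial irreducible unitary representation and let $\lambda\in N_h(\pi)$. By \eqref{eq:fixed}, the vector $\lambda_j=u_j(h)^{-1}\lambda$ is fixed by $w^{(j)}(h)$. Lemma \ref{angle} gives $|(\lambda_j,\lambda_k)|\le\delta_p\|\lambda\|^2$ for distinct $j,k\in J_i$, where $\delta_p^4=4p(p+1)p^{-9/4}$. Therefore
$$
0=\Big\|\sum_{j\in J_i}\e_j\lambda_j\Big\|^2\ge r\big(1-(r-1)\delta_p\big)\|\lambda\|^2 .
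$$
As $\delta_p\to0$, we get $\lambda=0$ for large $p$, uniformly in $\pi$.
\end{proof}

\subsection{Classical groups}

\begin{prop}\label{large}
Every simple algebraic group of sufficiently large rank is good.
\end{prop}

\begin{proof}
We begin with one series of groups.

\begin{lemma}\label{SOp}
For all sufficiently large primes $p$, the group $H=\SO_p$ is good.
\end{lemma}

\begin{proof}
Let $E$ be the Steinberg module of $S=\PSL_2(\FF_p)$ over $\C$. It is irreducible and orthogonal of dimension $p$, so $S\le\SO(E)=H$ and $\h^S=(\Lambda^2E)^S=0$. Take a good tuple $h\in S^n$ and a maximal torus $T$ of $H$ containing $w(h)$. Choose $X\in\ft$ on which no non-zero weight vanishes. If $V$ is exceptional, Lemma \ref{deform} gives $0\ne\lambda\in V$ whose stabilizer $L$ contains both $S$ and $T$. We show that $L=H$, which is a contradiction.

Since $L$ is irreducible on $E$, its identity component $L^0$ is reductive. The weights of $T$ on $E$ are zero and the short roots, each with multiplicity one. So exactly one irreducible $L^0$-summand of $E$ has a zero weight. It is stable under $L$, because the maximal tori of $L^0$ are conjugate. Hence $L^0$ is irreducible on $E$.

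The roots of $L^0$ form a closed subsystem $\Psi$. Therefore the weight spaces of $E$ corresponding to zero and to the short roots in $\Psi$ span an $L^0$-submodule. So $\Psi$ contains all short roots. Every long root is a sum of two short ones, and thus $L=H$.
\end{proof}

Fix two distinct large primes. Every sufficiently large $N$ can be written as $a_1+\dots+a_k$, where each $a_i$ is one of these primes. The group $S=\prod\SO_{a_i}$ is good. Indeed, a non-trivial irreducible $S$-module restricts to some factor as a sum of non-trivial irreducible modules, and we may use a good tuple in that factor. If $E_i$ is the natural module of the $i$-th factor, then
$$
\mathfrak{so}_N=\bigoplus_i\Lambda^2E_i\ \oplus\ \bigoplus_{i<j}E_i\otimes E_j .
$$
The summands are irreducible and pairwise non-isomorphic. Each has a zero weight, since the $a_i$ are odd. By Corollary \ref{ascend}, $\SO_N$ is good for all large $N$.

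Now let $S=\SO_N$ with natural module $E$, and embed $S$ in $\SL(E)$ and in $\Sp(E\otimes K^2)$. Write $\Sym^2E=K\oplus E'$. Then, as $S$-modules,
$$
\mathfrak{sl}_N=\Lambda^2E\oplus E',\qquad\mathfrak{sp}_{2N}=\Lambda^2E\oplus(E')^3\oplus K^3 .
$$
For $N\ge7$ the modules $\Lambda^2E$ and $E'$ are irreducible and non-isomorphic, and their zero weight spaces have dimension at least $3$. By Corollary \ref{ascend}, $\SL_N$ and $\Sp_{2N}$ are good for large $N$. Finally, exceptional modules factor through the adjoint group by Proposition \ref{principal}, so goodness depends only on the root system.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:end}
The opening assertion is Proposition \ref{crit}(i). Replacing $w$ by a root of its cyclic reduction changes neither $\E(w)$ nor the property of being balanced, and does not increase $\ell$. By Proposition \ref{rankone}, the set $M(w)$ consists of even numbers less than $\ell^2/2$.

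\smallskip

(i) Let $(H,V)\in\E(w)$. By Proposition \ref{principal}, $H$ is a product of adjoint simple groups $H_1,\dots,H_k$, and $V$ occurs in $\Sym^\mu(\h)$ with $\mu<\ell^2/2$. Hence $V$ occurs in some $\bigotimes_i\Sym^{\mu_i}(\h_i)$ with $\sum\mu_i=\mu$. As $V$ is faithful, all $\mu_i$ are positive, so $k<\ell^2/2$.

The restriction of $V$ to $H_i$ is a multiple of a non-trivial irreducible module. This module is exceptional, since $N_h(V)\ne0$ for all $h\in H_i^n$. By Proposition \ref{large}, the rank of $H_i$ is bounded in terms of $w$. So there are finitely many possibilities for $H$, and for each of them finitely many for $V$.

\smallskip

(ii) The adjoint module is not exceptional, by Theorem A and generic smoothness. The rest is contained in Proposition \ref{principal}.

\smallskip

(iii) Suppose that $\E(w)\ne\emptyset$. Then $w\in F_n''$ by Corollary \ref{metab}. Also $M(w)\ne\emptyset$ by Proposition \ref{principal}, so $w$ is balanced by Proposition \ref{rankone}(a). By Proposition \ref{crit}(iii), the same holds throughout the $\Aut(F_n)$-orbit of $w$.

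\smallskip

(iv) The listed groups are firm. If $w$ is dominant on all of them, then $M(w)=\emptyset$ by Proposition \ref{rankone}. Hence $\E(w)=\emptyset$ by Proposition \ref{principal}. \qed

\section{Perfect groups which are not firm}\label{sec:nonfirm}

Let $W$ be a vector space of dimension $d$. Define an alternating bilinear map from $K^2\otimes W$ to $\Sym^2W$ by
$$
\beta(a\otimes b,\,a'\otimes b')=\langle a,a'\rangle\,bb' .
$$
Let $U(W)=(K^2\otimes W)\times\Sym^2W$, with multiplication
$$
(v,z)(v',z')=(v+v',\,z+z'+\beta(v,v')),
$$
and put $G(W)=U(W)\rtimes\SL_2$, where $\SL_2$ acts on $K^2$. The subgroup $Z=\Sym^2W$ is central. The quotient $G(W)/Z$ is perfect, and the commutators in $U(W)$ generate $Z$. So $G(W)$ is perfect, of dimension $3+2d+d(d+1)/2$.

\begin{theorem}\label{counter}
Let $w\in F_n$.
\begin{itemize}
\item[(i)] If $w\notin F_n'$, then $w$ is dominant on every connected linear algebraic group.
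\item[(ii)] If $w\in F_n'$ and $d\ge2n-1$, then $w$ is not dominant on $G(W)$.
\end{itemize}
Thus a word is dominant on all perfect groups if and only if it lies outside $F_n'$.
\end{theorem}

\begin{proof}
(i) Some exponent sum of $w$ is non-zero, so by \eqref{eq:diff} the differential of $\w$ at $(1,\dots,1)$ is surjective.

(ii) We may assume $w\ne1$. Let $O\subset G(W)$ be the open set of elements $g=(v,z)t$ with $\tr t\ne2$. Conjugation by $(a,z')\in U(W)$ replaces $v$ by $v+(1-t)a$. Hence $g\in O$ is $U(W)$-conjugate to a unique element of the form $(0,\zeta(g))t$. The map $\zeta\colon O\to\Sym^2W$ is a surjective morphism, invariant under conjugation by $U(W)$. If $W'\subset W$ and $g\in O\cap G(W')$, then $\zeta(g)\in\Sym^2W'$.

Consider a general tuple $(g_1,\dots,g_n)$, where $g_i=(v_i,z_i)t_i$. Then $g_1\in O$, and by Theorem A also $g=w(g_1,\dots,g_n)\in O$. Conjugating the tuple by an element of $U(W)$, we may assume that $v_1=0$. This does not change $\zeta(g)$. The tensors $v_2,\dots,v_n$ lie in $K^2\otimes W'$ for a subspace $W'$ of dimension at most $2n-2$. So all $g_i$ lie in $Z\cdot G(W')$.

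Since $Z$ is central and $w\in F_n'$, it follows that $g\in G(W')$. The symmetric tensor $\zeta(g)$ therefore has rank at most $2n-2<d$. Thus general values of $w$ avoid the non-empty open subset of $O$ on which $\zeta$ has rank $d$.
\end{proof}

\begin{example}
For $d=3$ we get a perfect group of dimension $15$ on which neither $[x_1,x_2]$ nor any other word from $F_2'$ is dominant. For $d=7$ the word $[x_1,x_2][x_3,x_4]$ is not dominant. So firmness cannot be omitted from the statement on products of words in Theorem B either.
\end{example}

\begin{remark}
The mechanism used here, a central section which is large compared with the rest of the group, is not new. It underlies the known examples of finite perfect groups containing non-commutators \cite{Is}, \cite{HP}, and Y.~Cornulier's examples of perfect Lie algebras of large bracket width.
\end{remark}

For firm groups, one question remains.

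\begin{question}\label{quest}
Is $\E(w)$ empty for every $w\ne1$? Equivalently, is it true that the identities \eqref{eq:Z} cannot all hold when $m\geq 2$ is even and $w$ is a balanced cyclically reduced word in $F_n''$ which is not a proper power?
\end{question}

We know no exceptional pair for any word. The first undecided case is $m=2$. Since $\mathfrak{sl}_3=\mathfrak{so}_3\oplus R_2$ as an $\SO_3$-module, it asks whether every non-trivial word map on $\SL_3$ is a submersion at some point of $\SO_3^n$.

\end{document}
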